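# A short proof of the energy estimate for the linearized MHD–Maxwell interface problem with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trakhinin proved that the linearized MHD–Maxwell free interface problem with surface tension satisfies a conormal $H^1$ estimate, with no stability condition on the basic state. We give a short, self-contained proof. The lower-order terms in the boundary conditions are subtracted from the unknowns, after which a single energy identity suffices. The same identity gives an $L^2$ estimate, which the earlier argument could not close.

## 1. Introduction

We study an interface between an ideal compressible plasma and a vacuum governed by Maxwell's equations. Without surface tension, a large vacuum electric field can make the linearized problem ill-posed [2, 3]. Estimates are then known for non-collinear magnetic fields and a sufficiently small electric field [2, 3, 4]. A quantitative condition for the relativistic model is given in [6].

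Trakhinin [1] proved that with surface tension no such condition is needed. This extended the linear estimate of Trakhinin and Wang [5], in which the vacuum fields vanish. See [7] for a survey.

To our knowledge, the proof in [1] is the only one available. It takes the reduction of the boundary quadratic form from [2, 3, 4] and reaches an $L^2$ inequality that does not close. It then differentiates the problem and estimates the resulting boundary integrals type by type, using trace interpolation and different arguments for space and time derivatives.

**What is new.**

1. We prove the theorem of [1] from one lemma on the undifferentiated problem (§4). Lower-order boundary terms are extended into the interior and subtracted from the unknowns. The case analysis of boundary integrals disappears, and time and space derivatives are treated alike. The device also lets us insert a restoring force $\lambda^2\varphi$, which makes the energy coercive for every electric field.
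2. In terms of the comoving fields, the boundary algebra takes a few lines. No result of [1]–[8] is used, and the proof works at exactly the regularity in the statement.
3. One further paragraph (§6) closes the estimate in $L^2$. The lack of such an estimate is identified in [1, §5] as the obstacle to a duality argument. We do not address existence of solutions.

**Borrowed ideas.** The symmetrizer, the coefficient $\mu$ below, and the observation that the electric part of the flux is a total derivative up to lower-order terms come from [2, 3, 4]. The factorized form of the vacuum operator appears in [6]. The capillary energy and the use of the kinematic condition to control $\partial_t\varphi$ are as in [1, 5]. Lifting prescribed boundary data is classical, and the front is treated as boundary data in the fixed-point arguments of [6, 8].

## 2. The problem and the results

Write $a'=(a_2,a_3)$ for a vector $a$, and $\nabla'=(\partial_2,\partial_3)$. Let
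$$\Gamma=\{x_1=0\},\qquad \Omega_t^\pm=(-\infty,t]\times\mathbb R^3_\pm,\qquad \Gamma_t=(-\infty,t]\times\Gamma .$$
The norm of $H^1_{\rm tan}(\Omega_t^+)$ is the $L^2$ norm of $(u,\partial_tu,\sigma\partial_1u,\nabla'u)$. Here $\sigma(x_1)$ is smooth and nondecreasing, equal to $x_1$ near $0$ and to $1$ for large $x_1$.

**The basic state.** Let $\mathring U=(\mathring q,\mathring v,\mathring H,\mathring S)$, $\mathring V=(\mathring h,\mathring E)$ and $\mathring\varphi$ satisfy $|\mathring\varphi|\le1$ and
$$\|\mathring U\|_{W^{3,\infty}(\Omega_T^+)}+\|\mathring V\|_{W^{3,\infty}(\Omega_T^-)}+\|\mathring\varphi\|_{W^{4,\infty}(\Gamma_T)}\le K .$$
Put
$$c=\partial_t\mathring\varphi,\quad \tau_2=(\partial_2\mathring\varphi,1,0),\quad \tau_3=(\partial_3\mathring\varphi,0,1),\quad N=\tau_2\times\tau_3=(1,-\nabla'\mathring\varphi).$$
With a fixed $\varepsilon>0$, the basic state satisfies on $[0,T]\times\Gamma$
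$$\mathring v\cdot N=c,\quad \mathring E\cdot\tau_2=\varepsilon c\mathring h_3,\quad \mathring E\cdot\tau_3=-\varepsilon c\mathring h_2,\quad \mathring H\cdot N=\mathring h\cdot N=0. \tag{1}$$

The interface is flattened by $\Phi=x_1+\chi(x_1)\mathring\varphi$, where the cutoff $\chi$ equals $1$ near $0$ and $|\chi'|<1/2$. The physical derivatives become the commuting operators
$$D_1=(\partial_1\Phi)^{-1}\partial_1,\qquad D_j=\partial_j-(\partial_j\Phi)D_1\quad(j=t,2,3),\qquad D=(D_1,D_2,D_3).$$

**The operators.** The unknowns are $U=(q,v,H,S)$, $V=(h,E)$ and $\varphi$. (The first two carry dots in [1].) The plasma operator is $L_+=A_0D_t+\sum_jA_jD_j$. Its symmetric matrices are smooth functions of $\mathring U$, and
$$A_jU\cdot U=\mathring v_j\,A_0U\cdot U+2qv_j-2\mathring H_j\,v\cdot H. \tag{2}$$

Let $u^-(t,x)=u(t,-x_1,x')$ and $\nu=\varepsilon\mathring v^-$. The vacuum operator is
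$$L_-V=\mathcal S\begin{pmatrix}\varepsilon D_th+D\times E+\nu\,D\cdot h\\ \varepsilon D_tE-D\times h+\nu\,D\cdot E\end{pmatrix},\qquad \mathcal S\begin{pmatrix}h\\E\end{pmatrix}=\begin{pmatrix}h-\nu\times E\\E+\nu\times h\end{pmatrix}. \tag{3}$$
Its spatial symbol is the symmetric map
$$V\mapsto(\xi\times E+Ph,\ -\xi\times h+PE),\qquad P=\nu\otimes\xi+\xi\otimes\nu-(\nu\cdot\xi)I,$$
so (3) is exactly the secondary symmetrization used in [1]. As there, both systems are assumed hyperbolic: $A_0$ is uniformly positive, and $\sup|\nu|<1$, so that $\mathcal S$ is uniformly positive.

**The linearized problem.** The unknowns vanish for $t<0$ and satisfy
$$L_+U+\mathcal C_+U=f\ \text{ in }\Omega_T^+,\qquad L_-V+\mathcal C_-v^-=0\ \text{ in }\Omega_T^-. \tag{4}$$
The boundary conditions on $\Gamma_T$ are
$$\begin{aligned}
v\cdot N&=\partial_t\varphi+\mathring v'\cdot\nabla'\varphi+a_1\varphi,\\
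E\cdot\tau_2-\varepsilon ch_3&=\varepsilon\partial_t(\mathring h_3\varphi)-\partial_2(\mathring E_1\varphi),\\
E\cdot\tau_3+\varepsilon ch_2&=-\varepsilon\partial_t(\mathring h_2\varphi)-\partial_3(\mathring E_1\varphi),\\
q&=\mathring h\cdot h-\mathring E\cdot E+\nabla'\cdot(B\nabla'\varphi)+a_2\varphi .
\end{aligned}\tag{5}$$
As in [1], solutions obey the linearized constraints
$$D\cdot h=D\cdot E=0\ \text{ in }\Omega_T^-,\qquad h\cdot N=\mathring h'\cdot\nabla'\varphi+a_3\varphi\ \text{ on }\Gamma_T. \tag{6}$$
The matrix $B=\mathfrak s\big(|N|^{-1}I-|N|^{-3}\nabla'\mathring\varphi\otimes\nabla'\mathring\varphi\big)$ is uniformly positive, because the surface tension $\mathfrak s$ is positive. The coefficients $\mathcal C_\pm$ and $a_i$ are determined by the basic state, and we use only their $W^{2,\infty}$ bounds. The appendix comments on how (1) and (6) enter in [1].

Constants, including those implicit in $\lesssim$, depend only on $K$, $T$ and the fixed data: $\varepsilon,\mathfrak s,\chi,\sigma$, the equation of state and the hyperbolicity bounds.

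**Theorem 1** ([1, Theorem 3.1]). *Let $f\in H^1_{\rm tan}(\Omega_T^+)$ vanish for $t<0$. Every solution of (4)–(6) with $U\in H^1_{\rm tan}(\Omega_T^+)$, $V\in H^1(\Omega_T^-)$ and $\varphi,\nabla'\varphi\in H^1(\Gamma_T)$ satisfies*
$$\|U\|_{H^1_{\rm tan}(\Omega_T^+)}+\|V\|_{H^1(\Omega_T^-)}+\|(\varphi,\nabla'\varphi)\|_{H^1(\Gamma_T)}\lesssim\|f\|_{H^1_{\rm tan}(\Omega_T^+)}.$$

**Theorem 2.** *The same solutions satisfy, for $0\le t\le T$,*
$$\mathcal E(t):=\|U(t)\|^2_{L^2(\mathbb R^3_+)}+\|V(t)\|^2_{L^2(\mathbb R^3_-)}+\|(\varphi,\nabla'\varphi)(t)\|^2_{L^2(\Gamma)}\lesssim\|f\|^2_{L^2(\Omega_t^+)}.$$

## 3. The boundary conditions in comoving form

**Normalization.** Replace $t,v,\mathring v$ by $t/\varepsilon,\varepsilon v,\varepsilon\mathring v$, and multiply all plasma equations except the momentum equations by $\varepsilon$. This makes $\varepsilon=1$ and preserves (2), with a new positive $A_0$.

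Next take $\Phi-\mathring\varphi$ as the new variable $x_1$. This change is the identity near $\Gamma$ and preserves all our norms up to equivalence. Now
$$D_t=\partial_t-c\,\partial_1,\qquad D=N\partial_1+(0,\nabla').$$
About $g:=L_-V=-\mathcal C_-v^-$ we retain only two facts. Its $L^2(\Omega^-_t)$ norm is $\lesssim\|U\|_{L^2(\Omega^+_t)}$, and those of $\partial_tg,\nabla'g$ are $\lesssim\|U\|_{H^1_{\rm tan}(\Omega^+_t)}$.

**Fluxes.** Put
$$w=v\cdot N,\qquad \omega=E\cdot N,\qquad (m,e)=\mathcal SV=(h-\nu\times E,\ E+\nu\times h).$$
On $\Gamma$ we have $\nu=\mathring v$ and $\nu\cdot N=c$. There we define
$$X=D_t+\nu\cdot D=\partial_t+\nu'\cdot\nabla',\qquad \mu=\mathring E_1+\nu_2\mathring h_3-\nu_3\mathring h_2 .$$
Since $N\times(\nu\times a)=(a\cdot N)\nu-ca$ on $\Gamma$, the coefficient of $\partial_1$ in $L_-$ maps $V$ to $\mathcal S(N\times e,-N\times m)$ there. Together with (1) and (2), this shows that the coefficients of $\partial_1$ in $L_+$ and $L_-$ have on $\Gamma$ the quadratic forms
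$$2qw\qquad\text{and}\qquad 2\,m\cdot(N\times e). \tag{7}$$

**Boundary conditions.** From $\nu=(c,0,0)+\nu_2\tau_2+\nu_3\tau_3$ we get
$$e\cdot\tau_2=E\cdot\tau_2-ch_3+\nu_3\,h\cdot N,\qquad e\cdot\tau_3=E\cdot\tau_3+ch_2-\nu_2\,h\cdot N. \tag{8}$$
For the basic state both expressions vanish by (1). Thus $\mathring E+\nu\times\mathring h=\mu N$, and so
$$\mathring h\cdot h-\mathring E\cdot E=\mathring h\cdot m-\mu\omega .$$
Use this in the last line of (5), and substitute (5) and (6) into (8). For any constant $\lambda$ we obtain
$$\begin{aligned}
w&=X\varphi+r_1,\\
e\cdot\tau_2+\partial_2(\mu\varphi)&=\mathring h_3X\varphi+r_2,\\
e\cdot\tau_3+\partial_3(\mu\varphi)&=-\mathring h_2X\varphi+r_3,\\
q&=\mathring h\cdot m-\mu\omega+\nabla'\cdot\big(B(\nabla'\varphi+b)\big)-\lambda^2\varphi+r_4,
\end{aligned}\tag{9}$$
where
$$b=0,\qquad r=\alpha\varphi,\qquad \|\alpha\|_{W^{2,\infty}}\lesssim1+\lambda^2. \tag{10}$$
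The term $-\lambda^2\varphi$ has been inserted artificially and compensated in $r_4$.

## 4. The energy lemma

We now allow arbitrary $r$ and $b$ in (9). We measure $r$ by
$$[r]_t=\inf\{\|R\|_{H^1(\Omega_t^+)}:\ R|_{\Gamma_t}=r\}.$$
By reflection, $\Omega_t^-$ gives the same norm. Multiplication by a $W^{1,\infty}$ function is bounded in this norm, and translations in $x'$ or delays in time do not increase it. The extension $\exp(-x_1)r$ shows that $[r]_t\lesssim\|r\|_{H^1(\Gamma_t)}$.

Call a triple $(U,V,\varphi)$ *admissible* if it has the regularity in Theorem 1, vanishes for $t<0$, and satisfies $q,w\in H^1(\Omega_T^+)$ and $D\cdot E=0$.

**Lemma.** *There is a constant $\lambda\ge1$ such that, for $0\le t\le T$, every admissible triple satisfying (9) on $\Gamma_t$ obeys*
$$\mathcal E(t)\lesssim M:=\|L_+U\|^2_{L^2(\Omega_t^+)}+\|L_-V\|^2_{L^2(\Omega_t^-)}+[r]_t^2+\|b\|^2_{H^1(\Gamma_t)}.$$

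*Proof.* For functions of time, write $F\simeq G$ if $\int_0^s|F-G|\lesssim M+\int_0^s\mathcal E$ for all $s\in[0,t]$. Here the constant may depend on $\lambda$.

*Step 1: subtract the remainders.* Extend $r$ to both half-spaces with $H^1$ norm at most $2[r]_t$. Define $\tilde U,\tilde V$ by
$$\tilde q=q-r_4,\qquad \tilde v=v-(r_1,0,0),\qquad \tilde e=e-(0,r_2,r_3),$$
leaving $H$, $S$ and $m$ unchanged. The corrections have squared $H^1$ norms $\lesssim M$, so the squared $L^2$ norms of $L_+\tilde U$ and $L_-\tilde V$ are $\lesssim M$. The usual energy identity and (7) give
$$\frac12\frac d{dt}\Big(\int_{\mathbb R^3_+}A_0\tilde U\cdot\tilde U+\int_{\mathbb R^3_-}\mathcal S\tilde V\cdot\tilde V\Big)+\int_\Gamma Q\simeq0,\qquad Q=m\cdot(N\times\tilde e)-\tilde q\tilde w. \tag{11}$$
The integration by parts in the plasma is legitimate because $\tilde q,\tilde w\in H^1$ and the coefficient of $\partial_1$ differs from its boundary value by $O(\sigma)$.

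Put $y=\nabla'\varphi+b$, and let $\psi=\exp(\lambda x_1)\mu\varphi$ in the vacuum. We have $N\times a=(a\cdot\tau_2)\tau_3-(a\cdot\tau_3)\tau_2$ for every vector $a$, and $\mathring h=\mathring h_2\tau_2+\mathring h_3\tau_3$ on $\Gamma$. Hence the first three lines of (9) say that
$$\tilde w=X\varphi,\qquad N\times(\tilde e+D\psi)=\mathring h\,X\varphi .$$
When the last line of (9) is inserted in $Q$, the terms $(\mathring h\cdot m)X\varphi$ cancel, leaving
$$Q=\big(\lambda^2\varphi-\nabla'\cdot(By)\big)X\varphi+\big\{\omega X\psi+N\cdot(m\times D\psi)\big\}-\omega\varphi\,X\mu. \tag{12}$$

*Step 2: integrate the three terms of (12).* Since $\nabla'X\varphi=Xy-Xb+O(|\nabla'\varphi|)$, integration by parts gives
$$\int_\Gamma\big(\lambda^2\varphi-\nabla'\cdot(By)\big)X\varphi\simeq\frac12\frac d{dt}\int_\Gamma(\lambda^2\varphi^2+By\cdot y).$$

For the second term, test Ampère's law with $D\psi$. Let $J=D_tE-D\times h$. Because $D\cdot E=0$, we have $|J|\lesssim|L_-V|$ by (3), and
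$$J\cdot D\psi=D_t(E\cdot D\psi)-D\cdot(E\,D_t\psi+h\times D\psi).$$
This identity does not involve $\partial_t^2\varphi$, so it holds for admissible triples. Integrating over $\mathbb R^3_-$ gives
$$\frac d{dt}\int_{\mathbb R^3_-}E\cdot D\psi\simeq\int_\Gamma\big(cE\cdot D\psi+\omega D_t\psi+N\cdot(h\times D\psi)\big).$$
The last integrand equals the expression in braces in (12). Indeed, $h=m+\nu\times E$ and
$$N\cdot\big((\nu\times E)\times D\psi\big)=\omega\,\nu\cdot D\psi-cE\cdot D\psi .$$

For the third term, $D\cdot E=0$ gives
$$\int_\Gamma\omega\varphi\,X\mu=\int_{\mathbb R^3_-}E\cdot D\big(\exp(x_1)\varphi\,X\mu\big)\simeq0 .$$

Thus (11) becomes $d\mathcal H/dt\simeq0$, where
$$\mathcal H=\frac12\int_{\mathbb R^3_+}A_0\tilde U\cdot\tilde U+\frac12\int_{\mathbb R^3_-}\mathcal S\tilde V\cdot\tilde V+\frac12\int_\Gamma(\lambda^2\varphi^2+By\cdot y)+\int_{\mathbb R^3_-}E\cdot D\psi .$$

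*Step 3: choose $\lambda$.* At a fixed time, with $L^2$ norms and $C$ independent of $\lambda\ge1$,
$$\Big|\int_{\mathbb R^3_-}E\cdot D\psi\Big|\le C\lambda^{-1/2}\|E\|\big(\lambda\|\varphi\|+\|\nabla'\varphi\|\big).$$
The squared $L^2$ norms of $\tilde U-U$, $\tilde V-V$ and $b$ at each time $s\le t$ are $\lesssim M$, by their $H^1$ bounds. Fixing $\lambda$ large, we therefore have $\mathcal E\le C\mathcal H+C'M$ on $[0,t]$, and $|\mathcal H(0)|\lesssim M$. Hence $\mathcal E(s)\lesssim M+\int_0^s\mathcal E$, and Grönwall's inequality finishes the proof. ∎

## 5. Proof of Theorem 1

Fix $\lambda$ as in the Lemma, and set
$$Y(t)=\|(U,f)\|^2_{H^1_{\rm tan}(\Omega_t^+)}+\|V\|^2_{H^1(\Omega_t^-)}+\|(\varphi,\nabla'\varphi)\|^2_{H^1(\Gamma_t)} .$$
In this section we describe $v$ and $E$ by the components $(w,v')$ and $(\omega,E')$. This gives equivalent norms, and $D\cdot E=\partial_1\omega+\nabla'\cdot E'$ has constant coefficients.

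After multiplication by the transposed change-of-basis matrix, $L_+$ has principal part $\sum_{j=0}^3G_j\partial_j$, where $\partial_0=\partial_t$. By (7), $G_1|_\Gamma$ is the constant matrix of the form $2qw$. Therefore
$$G_1-G_1|_\Gamma=O(\sigma),\qquad ZG_1=O(\sigma)\quad\text{for }Z\in\{\partial_t,\partial_2,\partial_3,\sigma\partial_1\}. \tag{13}$$

**Normal derivatives.** By (13) and the plasma equation,
$$\|(\partial_1q,\partial_1w,G_1\partial_1U)\|^2_{L^2(\Omega_t^+)}\lesssim Y(t). \tag{14}$$
In particular, the solution is admissible. The first line of (5) expresses $\partial_t\varphi$ through $w,\varphi,\nabla'\varphi$, so
$$[(w,V,\varphi,\nabla'\varphi,\partial_t\varphi)]_t^2\lesssim Y(t). \tag{15}$$

In the vacuum, (3) and (6) bound the four quantities
$$N\cdot\partial_1h,\quad N\cdot\partial_1E,\quad N\times\partial_1E-c\,\partial_1h,\quad N\times\partial_1h+c\,\partial_1E$$
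by $C|(V,\partial_tV,\nabla'V,g)|$. Since $|N||a|\le|N\cdot a|+|N\times a|$ and $|c|\le|N|\sup|\nu|$, with $\sup|\nu|<1$, it follows that
$$|\partial_1V|\lesssim|(V,\partial_tV,\nabla'V,g)|. \tag{16}$$

**Conormal derivatives.** The Lemma, (10) and (15) give $\mathcal E(t)\lesssim Y(t)$. We prove the same bound for difference quotients.

For $Z$ as in (13) and $0<\theta\le1$, let $\Theta_\theta$ be composition with the flow of $Z$ at time $-\theta$. Put $\delta=(1-\Theta_\theta)/\theta$, acting on the components chosen above. Then
$$\delta u=\frac1\theta\int_0^\theta\Theta_sZu\,ds,\qquad \delta(au)=a\,\delta u+(\delta a)\Theta_\theta u. \tag{17}$$
All bounds below are uniform in $\theta$. By (17),
$$\sum_jG_j\partial_j\delta U=\delta\Big(\sum_jG_j\partial_jU\Big)-\sum_j(\delta G_j)\Theta_\theta\partial_jU+G_1(\partial_1\delta-\delta\partial_1)U .$$
Here $\delta G_1=O(\sigma)$ by (13); coefficients at negative times only multiply zero. The commutator $\partial_1\delta-\delta\partial_1$ vanishes unless $Z=\sigma\partial_1$. In that case it is $O(1)\Theta_\theta\partial_1$, because the flow has derivative $1+O(\theta)$. So (4) and (14) give
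$$\|L_+\delta U\|^2_{L^2(\Omega_t^+)}\lesssim Y(t).$$

If $Z=\sigma\partial_1$, then $\delta q=\delta w=0$ on $\Gamma$. The Lemma applies to $(\delta U,0,0)$ with $r=b=0$.

If $Z\in\{\partial_t,\partial_2,\partial_3\}$, the triple $(\delta U,\delta V,\delta\varphi)$ is admissible. Since $Y$ controls all first derivatives of $V$, (17) gives $\|L_-\delta V\|^2_{L^2(\Omega_t^-)}\lesssim Y(t)$. Applying $\delta$ to (9)–(10) shows that this triple satisfies (9) with
$$b=B^{-1}(\delta B)\Theta_\theta\nabla'\varphi,\qquad r=\alpha\,\delta\varphi+\beta_\theta\,\Theta_\theta(V,\varphi,\nabla'\varphi,\partial_t\varphi).$$
The matrix $\beta_\theta$ consists of difference quotients of $W^{2,\infty}$ coefficients, so it is bounded in $W^{1,\infty}$. Also $[\delta\varphi]_t\le[Z\varphi]_t$ by (17). Hence (15) gives
$$[r]_t^2+\|b\|^2_{H^1(\Gamma_t)}\lesssim Y(t).$$

In every case the Lemma bounds the energy of the difference quotient at time $t$ by $CY(t)$. Integrate in time, let $\theta\to0$, and sum over $Z$. Adding the time integral of $\mathcal E\lesssim Y$ and using (16), we obtain
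$$Y(t)\lesssim\|f\|^2_{H^1_{\rm tan}(\Omega_T^+)}+\int_0^tY(s)\,ds .$$
Grönwall's inequality proves Theorem 1. ∎

## 6. Proof of Theorem 2

By the Lemma, (4) and (10),
$$\mathcal E(t)\lesssim\|f\|^2_{L^2(\Omega_t^+)}+\int_0^t\mathcal E+[\varphi]_t^2 .$$
By Grönwall's inequality, it suffices to bound the last term by the first two.

Let $z$ be the first component of $G_1U$, so that $z|_\Gamma=w$. The first plasma equation in divergence form and the first line of (5) read
$$\partial_1z=\partial_tF_0+\nabla'\cdot F'+F_1,\qquad \partial_t\varphi=z|_\Gamma+k .$$
Here $|z|+|F|\lesssim|U|+|f|$ and $|k|\lesssim|\varphi|+|\nabla'\varphi|$. Reflect $\varphi,F_0$ evenly and $z,F',F_1,k$ oddly about the time $t$. Both equations then hold for all times.

Take the Fourier transform in time and $x'$, with dual variable $\zeta$ and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. The two equations give
$$|\hat z(0,\zeta)|^2\le2\int_0^\infty|\hat z||\partial_1\hat z|\,dx_1\lesssim\langle\zeta\rangle\int_0^\infty\big(|\hat z|^2+|\hat F|^2\big)dx_1,$$
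$$\langle\zeta\rangle|\hat\varphi|\lesssim|\hat z(0,\zeta)|+|\hat k|+|\hat\varphi|+|\widehat{\nabla'\varphi}| .$$
Square the second inequality, divide by $\langle\zeta\rangle$, and integrate using the first. Extending $\varphi$ by the function with transform $\exp(-\langle\zeta\rangle x_1)\hat\varphi$, we get
$$[\varphi]_t^2\lesssim\int\langle\zeta\rangle|\hat\varphi|^2d\zeta\lesssim\|f\|^2_{L^2(\Omega_t^+)}+\int_0^t\mathcal E .\qquad∎$$

## Appendix. The hypotheses compared with [1]

These remarks are not used in the proofs. We keep the normalization of §3.

**The basic state.** In [1], the conditions $\mathring H\cdot N=\mathring h\cdot N=0$ are imposed at $t=0$ and propagated by the equations for $\mathring H$ and $\mathring h$. The propagation goes as follows.

On $\Gamma$, the induction equation has the form $X\mathring H=(\mathring H\cdot D)\mathring v+\gamma\mathring H$ with a bounded scalar $\gamma$. Differentiating $c=\mathring v\cdot N$ gives $X\partial_j\mathring\varphi=N\cdot\partial_j\mathring v$ for $j=2,3$. Therefore
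$$X(\mathring H\cdot N)=(\gamma+N\cdot\partial_1\mathring v)\,\mathring H\cdot N .$$
In the vacuum, any fields satisfy
$$N\cdot(D_th+D\times E)+c\,D\cdot h=\partial_t(h\cdot N)+\partial_2(E\cdot\tau_3+ch_2)-\partial_3(E\cdot\tau_2-ch_3). \tag{18}$$
So Faraday's law and $D\cdot\mathring h=0$ give $\partial_t(\mathring h\cdot N)=0$ on $\Gamma$. The constraint $D\cdot\mathring h=0$ is transported by $D_t$. Where $c>0$, it is also a supplementary boundary condition for Maxwell's equations in [1].

**The constraints (6).** These are recorded in [1, §3.2] as properties of the solutions considered, and they are used in its proof. We do not need the two plasma constraints also listed there.

If $\mathring V$ solves all of Maxwell's equations, then $\mathcal C_-=0$ and (6) is automatic. Each divergence $d$ solves $D_td+D\cdot(\nu d)=0$, whose vector field is tangent to $\Gamma$, so $d=0$. Then (18) and (5) give $h\cdot N=\nabla'\cdot(\mathring h'\varphi)$.

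For general basic states, the constraints must be read as part of the problem, since the estimate fails without them. To see this, take a constant plasma at rest with $\mathring H=0$, and let $\mathring\varphi=0$, $\mathring E=0$, $\mathring h=(0,\sin x_1,0)$. Let $\varphi=0$, and let the only nonzero component of $U$ be $v_2=\eta(t,nx_1,x')$, where $0\ne\eta\in C_c^\infty((0,T)\times\mathbb R^3_+)$. Define $f$ by (4). The vacuum problem is
$$\partial_th+\nabla\times E=-(v_2^-\cos x_1,0,0),\qquad \partial_tE=\nabla\times h,\qquad E'|_\Gamma=0,$$
and it has a smooth solution by reflection. Then (4) and (5) hold, but $\|f\|_{H^1_{\rm tan}}=O(n^{-1/2})$ while $\|\nabla\cdot h\|_{L^2}\gtrsim n^{1/2}$ as $n\to\infty$.
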